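\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Outers and nearest points]{Outers for noncommutative $H^p$ and nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Labuschagne determined which elements of a noncommutative $L^p$ space factor as a unitary times an outer element of the Hardy space of a finite subdiagonal algebra, with no assumption on the determinant. We give a short proof of their theorem. For $1<p<\infty$, the unitary factor of $f$ is the unitary in the polar decomposition of the element of least norm in $f+[fA_0]_p$. The cases $p=1$ and $p=\infty$ follow quickly from $p=2$. We also deduce their characterization of outer elements.
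\end{abstract}

\maketitle

\section{Introduction}

An integrable function $f$ on the circle is a unimodular function times an outer function exactly when $\int\log|f|>-\infty$. This is the Riesz-Szeg\"o theorem. For the finite subdiagonal algebras $A\subset M$ of Arveson \cite{Arv}, the corresponding sufficient condition is that the Fuglede-Kadison determinant of $f$ be nonzero; see Blecher and Labuschagne \cite{BLdet}, and Bekjan and Xu \cite{BX}. When the diagonal $\D=A\cap A^*$ is infinite dimensional this condition need not be necessary. For instance, if $A=M=L^\infty([0,1])$ then every strictly positive function in $L^p$ is outer, whether or not its logarithm is integrable.

A condition that is both necessary and sufficient was found in \cite{BL}. Our purpose is to give a short proof of that result. The notation is reviewed at the end of this introduction. For now we recall that $h\in H^p$ is \emph{outer} if $[hA]_p=H^p$, and that for $f\in L^p(M)$, $p<\infty$, and a nonzero projection $e\in\D$ one sets
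$$\delta^e(f)=\tau(e)^{-1/p}\,\inf\{\|f(1+a)e\|_p : a\in A_0\}.$$
The following statement combines Theorems 1.1 and 4.6 of \cite{BL}.

\begin{theorem}[Generalized noncommutative Riesz-Szeg\"o theorem]\label{main}
Let $1\le p\le\infty$ and $f\in L^p(M)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f=uh$ with $u\in M$ unitary and $h\in H^p$ outer;
\item[(ii)] $fd\notin[fA_0]_p$ for every nonzero $d\in\D$;
\item[(iii)] $fe\notin[fA_0]_p$ for every nonzero projection $e\in\D$;
\item[(iv)] the right $\D$-module $[fA]_p/[fA_0]_p$ has a cyclic and separating vector.
\end{enumerate}
For $p<\infty$ they are also equivalent to
\begin{enumerate}
\item[(v)] $\delta^e(f)>0$ for every nonzero projection $e\in\D$.
\end{enumerate}
If $f\in H^p$, the unitary in {\rm(i)} belongs to $A$. If $f\ge0$, the conditions hold if and only if $f=|h|$ for some outer $h\in H^p$.
\end{theorem}

We also prove its companion, \cite[Theorem 1.2]{BL}.

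\begin{theorem}\label{char}
Let $1\le p<\infty$. An element $h\in H^p$ is outer if and only if $\Phi(h)$ is outer in $L^p(\D)$ and $\|\Phi(h)\|_p=\delta^1(h)$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{BL} runs as follows. For $p=2$, an orthogonal projection produces a preliminary factorization, and the noncommutative Beurling theory of \cite{BLbeur} turns this into the required one. For other $p$, the $L^2$ result is applied first to $|f|^{1/2}$ and then to $kf$, where $k$ is an auxiliary weight. A lemma from \cite{BLbeur} is used to compare closures in different norms. Finally $k$ is removed by the determinant version of the Riesz-Szeg\"o theorem from \cite{BLdet}. The later work of Bekjan and Raikhan \cite{BR} on outers in Haagerup $H^p$ spaces also rests on the $L^2$ Beurling theory. We know of no earlier proof that is simpler than the one in \cite{BL}.

Our observation is that for $1<p<\infty$ one can stay in $L^p$ throughout. Assume (ii), and let $w=u|w|$ be the element of least norm in $f+[fA_0]_p$. The functional that norms $w$ must vanish on $[fA_0]_p$. This one relation shows that $|w|$ is affiliated with $\D$, and then that $u$ is unitary and $u^*f$ is outer. The two endpoints are reduced to $p=2$ by one short lemma, itself a consequence of the same argument. We use no determinants and no structure theory of $\D$-modules, and we quote no factorization or Beurling theorem.

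Several of the ideas are old. For $p=2$ the nearest point is the orthogonal projection of Helson and Lowdenslager \cite{HL}. It was brought into the present setting by Arveson \cite{Arv} (see also \cite[Theorem 3.1]{BX}), and for $p=2$ our argument begins as that of \cite{BL} does, including the use of spectral cut-offs. In the commutative theory, the aim of treating invariant subspaces of $L^p$ without first settling $L^2$ goes back at least to Wells and Kellogg \cite{WK}. Nearest points and their norming functionals are a familiar tool there; see \cite{Ben} for a recent account. Our Theorem \ref{beur}, with the vector assumed cyclic as well as separating, is \cite[Corollary 1.2]{BLbeur}. Lemma \ref{denom} and its use at the endpoints follow Saito \cite{Sai} and \cite[Section 4]{BLbeur}; we include the proofs. Our contribution is to show that the nearest point argument works in noncommutative $L^p$ with an arbitrary diagonal, and that it replaces the machinery described above.

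We now fix notation and list the facts that we take for granted. Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $A\subset M$ be a (finite maximal) \emph{subdiagonal algebra}. Thus $A$ is a weak* closed unital subalgebra, $A+A^*$ is weak* dense in $M$, and the $\tau$-preserving conditional expectation $\Phi$ onto $\D=A\cap A^*$ is multiplicative on $A$. Then $A_0=A\cap\ker\Phi$ is an ideal of $A$, and $A=\D+A_0$. The algebra $A^*$ is subdiagonal too. We write $[S]_p$ for the closed linear span of $S$ in $L^p(M)$, where for $p=\infty$ closures are always taken in the weak* topology. Put $H^p=[A]_p$ and $H^p_0=[A_0]_p$.

We use H\"older's inequality, trace duality, and the fact that $L^p(M)$ is reflexive and strictly convex for $1<p<\infty$ (see \cite{FK,PX}). Products are taken in the $*$-algebra of closed densely defined operators affiliated with $M$. Since $M$ is finite, such an operator is injective if and only if it has dense range. In that case it is invertible in this algebra, and the partial isometry in its polar decomposition is unitary. In particular this applies to any $c$ that is \emph{outer in} $L^p(\D)$, meaning that $[c\D]_p=L^p(\D)$, since such a $c$ has left support $1$.

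The map $\Phi$ extends to a contractive, trace preserving $\D$-bimodule projection of $L^p(M)$ onto $L^p(\D)$. By continuity, $H^p_0=H^p\cap\ker\Phi$, and $\Phi(xy)=\Phi(x)\Phi(y)$ when one of $x,y$ is in $A$ and the other is in $H^p$. The only theorem about subdiagonal algebras that we quote is the standard description
\begin{equation}\label{ann}
H^p=\{x\in L^p(M):\tau(xa)=0\text{ for all }a\in A_0\},\qquad 1\le p\le\infty .
\end{equation}
For $p=\infty$ this expresses the maximality of $A$ \cite{Arv,Exel}, and for $p<\infty$ it is due to Saito \cite{Sai}; see also \cite[(1.1) and (1.2)]{BX}. It shows in particular that $H^p\cap M=A$.

\section{Nearest points and invariant subspaces}

\begin{definition}
An \emph{invariant subspace} of $L^p(M)$ is a closed subspace $K$ with $KA\subset K$. We then put $K_0=[KA_0]_p$, an invariant subspace contained in $K$. A vector $x\in K$ is \emph{separating} for $K$ if $xd\notin K_0$ for every nonzero $d\in\D$.
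\end{definition}

Note that if $K=[fA]_p$ then $K_0=[fA_0]_p$. So condition (ii) of Theorem \ref{main} says that $f$ is separating for $[fA]_p$.

\begin{proposition}\label{near}
Let $1<p<\infty$, and let $x$ be separating for an invariant subspace $K$ of $L^p(M)$. Then $K=uH^p$ for a unitary $u\in M$.
\end{proposition}

\begin{proof}
By reflexivity, $x+K_0$ contains an element $w$ of least norm, and $w\neq0$ since $x\notin K_0$. Let $w=u|w|$ be its polar decomposition. The Hahn-Banach theorem gives a functional of norm one that vanishes on $K_0$ and has the value $\dist(w,K_0)=\|w\|_p$ at $w$. The dual of $L^p(M)$ is strictly convex, so only one functional of norm one has this value at $w$, namely $\|w\|_p^{1-p}\,\tau(|w|^{p-1}u^*\,\cdot\,)$. Hence
\begin{equation}\label{orth}
\tau(|w|^{p-1}u^*y)=0,\qquad y\in K_0 .
\end{equation}

Taking $y=wa$ gives $\tau(|w|^pa)=0$ for all $a\in A_0$. So the selfadjoint element $|w|^p-\Phi(|w|^p)$ of $L^1(M)$ annihilates $\D+A_0=A$, hence also $A^*$, and is therefore zero. Thus the spectral projections of $|w|$ lie in $\D$. If $e$ is the projection onto the kernel of $|w|$, then $xe=(x-w)e\in K_0$, and so $e=0$. It follows that $u$ is unitary, and that the projections $e_n=\chi_{[1/n,\infty)}(|w|)$ increase to $1$. Note that $|w|^{-s}e_n\in\D$ for all $s>0$.

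In \eqref{orth} we may therefore replace $y$ by $y|w|^{1-p}e_n\in K_0$. This gives $\tau(e_nu^*y)=0$, and in the limit $\tau(u^*y)=0$, for all $y\in K_0$. Since $KA_0\subset K_0$, we get $u^*K\subset H^p$ from \eqref{ann}. On the other hand $ue_n=w|w|^{-1}e_n$ lies in $K$ and tends to $u$ in $p$-norm. So $u\in K$, and $uH^p\subset K$.
\end{proof}

With the formal deductions of Section 3, this already proves Theorem \ref{main} for $1<p<\infty$. For the endpoints we need to be able to move an element of $L^1(M)$ into $L^2(M)$.

\begin{lemma}\label{denom}
If $x\in L^1(M)$, there is an injective $b\in A$ with $b^{-1}\in H^2$ and $xb\in L^2(M)$. The same is true with $bx$ in place of $xb$.
\end{lemma}

\begin{proof}
Let $y=(1+|x|)^{1/2}\in L^2(M)$ and $K=[yA]_2$. As $y^{-1}$ is bounded, $y^{-1}K\subset H^2$ and $y^{-1}K_0\subset H^2_0$. Since $\D\cap H^2_0=\{0\}$, the vector $y$ is separating for $K$. So $K=vH^2$ for a unitary $v$, by Proposition \ref{near}. Then $b=y^{-1}v$ lies in $H^2\cap M=A$, its inverse $v^*y$ lies in $H^2$, and
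$$\|xb\|_2^2=\tau\big(|x|^2(1+|x|)^{-1}\big)\le\|x\|_1 .$$
For the last assertion, apply the first to $x^*$ and $A^*$, and take adjoints.
\end{proof}

\begin{theorem}\label{beur}
Let $1\le p\le\infty$, and let $x$ be separating for an invariant subspace $K$ of $L^p(M)$. Then $K=uH^p$ for a unitary $u\in M$.
\end{theorem}

\begin{proof}
Only $p=1$ and $p=\infty$ remain.

Let $p=1$. Then $N=K\cap L^2(M)$ is an invariant subspace of $L^2(M)$, and $N_0=[NA_0]_2\subset K_0$. Given $y\in K$, choose $b$ as in Lemma \ref{denom} with $yb\in N$. Then $y=(yb)b^{-1}\in(yb)H^2\subset[N]_1$. Hence $K=[N]_1$.

Now choose such a $b$ for $y=x$, and suppose that $xbd\in N_0$ with $d\in\D$. Since $(b-\Phi(b))d\in A_0$, we have $x\Phi(b)d\in K_0$. So $\Phi(b)d=0$, and $d=\Phi(b^{-1})\Phi(b)d=0$. Thus $xb$ is separating for $N$. By Proposition \ref{near}, $N=uH^2$ for a unitary $u$, and so $K=[N]_1=uH^1$.

Let $p=\infty$. We claim that $M\cap[L]_2=L$ for every invariant subspace $L$ of $M$. Let $z\in M\cap[L]_2$, and let $g\in L^1(M)$ annihilate $L$. Choose $b$ as in Lemma \ref{denom} with $bg\in L^2(M)$. For $y\in L$ we have $\tau(bgy)=\tau(gyb)=0$, so $bg$ annihilates $[L]_2$. This space contains $zA$, hence $zH^2$, and hence $zb^{-1}$. Therefore $\tau(gz)=\tau(bg\,zb^{-1})=0$. By the Hahn-Banach theorem $z\in L$, which proves the claim.

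Put $N=[K]_2$. The claim for $L=K_0$ gives $M\cap N_0\subset M\cap[K_0]_2=K_0$, so $x$ is separating for $N$. Thus $N=uH^2$ for a unitary $u$, and the claim for $L=K$ gives $K=M\cap uH^2=uA$.
\end{proof}

\section{Factorization and the characterization of outers}

\begin{lemma}\label{dist}
Let $1\le p\le\infty$ and $f=uh$, with $u\in M$ unitary and $h\in H^p$ outer. Then $\Phi(h)$ is outer in $L^p(\D)$, and
$$\dist(fd,[fA_0]_p)=\|\Phi(h)d\|_p,\qquad d\in\D .$$
\end{lemma}

\begin{proof}
Applying $\Phi$ to $1\in[hA]_p$ gives $1\in[\Phi(h)\D]_p$, so $\Phi(h)$ is outer. Next, $[fA]_p=uH^p$, and so $[fA_0]_p=uH^p_0$. The distance in question is therefore $\dist(hd,H^p_0)$. This equals $\|\Phi(h)d\|_p$, because $\Phi$ is a contractive projection on $H^p$ with kernel $H^p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) $\Rightarrow$ (ii). This follows from Lemma \ref{dist}, since $\Phi(h)$ is injective.

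(ii) $\Rightarrow$ (iv). The class of $f$ is cyclic because $fA=f\D+fA_0$, and it is separating by (ii).

(iv) $\Rightarrow$ (i). Any representative of a separating vector of the quotient is separating for $[fA]_p$. By Theorem \ref{beur}, $[fA]_p=uH^p$ for a unitary $u$. Then $h=u^*f$ lies in $H^p$, and $[hA]_p=H^p$.

(ii) $\Leftrightarrow$ (iii). The set $\{d\in\D: fd\in[fA_0]_p\}$ is a right ideal of $\D$. If it contains some $d\ne0$, then it contains $\chi_{[t,\infty)}(dd^*)\in d\D$ for all $t>0$, and this projection is nonzero for small $t$.

(iii) $\Leftrightarrow$ (v). For $a\in A_0$ the element $f(1+a)e=(fe+fa)e$ lies in $fe+fA_0$, and its norm is at most $\|fe+fa\|_p$. Hence for $p<\infty$,
\begin{equation}\label{delta}
\delta^e(f)=\tau(e)^{-1/p}\dist(fe,[fA_0]_p).
\end{equation}

If (i) holds and $f\in H^p$, then $u\in[fA]_p\cap M\subset H^p\cap M=A$. If (i) holds and $f\ge0$, then $f=|uh|=|h|$. Conversely, an outer $h$ has dense range, so $h=v|h|$ with $v$ unitary, and $|h|=v^*h$ satisfies (i).
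\end{proof}

{\bf Remark.} Assume (ii) and $1<p<\infty$, and take $x=f$ and $K=[fA]_p$ in the proof of Proposition \ref{near}. Since $f-w\in uH^p_0$, the outer factor $h=u^*f$ has $\Phi(h)=|w|$. So the polar decomposition of the nearest point $w$ displays both the unitary factor of $f$ and the diagonal of its outer factor.

\medskip

As in \cite{BL}, we obtain Theorem \ref{char} by showing that the unitary factor lies in $\D$. Strict convexity takes the place of the singular value argument used there.

\begin{proof}[Proof of Theorem \ref{char}]
Necessity follows from Lemma \ref{dist} and \eqref{delta}.

Conversely, suppose that $\Phi(h)$ is outer and $\|\Phi(h)\|_p=\delta^1(h)$. If $d\in\D$ and $hd\in[hA_0]_p\subset H^p_0$, then $\Phi(h)d=0$, and so $d=0$. By Theorem \ref{main}, $h=ug$ with $u\in A$ unitary and $g\in H^p$ outer. By Lemma \ref{dist}, $\Phi(g)=vc$ with $v\in\D$ unitary and $c\ge0$ injective. Replacing $(u,g)$ by $(uv,v^*g)$, we may assume that $\Phi(g)=c$. By Lemma \ref{dist}, \eqref{delta} and H\"older's inequality,
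$$\|c^{1/2}\|_{2p}^2=\|c\|_p=\delta^1(h)=\|\Phi(u)c\|_p\le\|\Phi(u)c^{1/2}\|_{2p}\,\|c^{1/2}\|_{2p}.$$
So $z=uc^{1/2}$ satisfies
$$\|z\|_{2p}\le\|\Phi(z)\|_{2p}\le\|\tfrac12(z+\Phi(z))\|_{2p}\le\|z\|_{2p},$$
where the last two inequalities hold because $\Phi$ is a contractive projection. As $L^{2p}(M)$ is strictly convex, $z=\Phi(z)$; that is, $(u-\Phi(u))c^{1/2}=0$. Hence $u\in\D$, and $[hA]_p=uH^p=H^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{BR} T. N. Bekjan and M. Raikhan, \emph{A Beurling-Blecher-Labuschagne type theorem for Haagerup noncommutative $L^p$ spaces}, arXiv:1906.00841.

\bibitem{BX} T. N. Bekjan and Q. Xu, \emph{Riesz and Szeg\"o type factorizations for noncommutative Hardy spaces}, J. Operator Theory \textbf{62} (2009), 215--231. Numbering as in arXiv:0705.1947.

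\bibitem{Ben} C. B\'en\'eteau, R. Cheng, C. Felder, D. Khavinson, M. Manolaki and K. Maronikolakis, \emph{Metric projections, zeros of optimal polynomial approximants, and some extremal problems in Hardy spaces}, arXiv:2511.08000.

\bibitem{BLbeur} D. P. Blecher and L. E. Labuschagne, \emph{A Beurling theorem for noncommutative $L^p$}, J. Operator Theory \textbf{59} (2008), 29--51. Numbering as in arXiv:math/0510358.

\bibitem{BLdet} D. P. Blecher and L. E. Labuschagne, \emph{Applications of the Fuglede-Kadison determinant: Szeg\"o's theorem and outers for noncommutative $H^p$}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6131--6147.

\bibitem{BL} D. P. Blecher and L. E. Labuschagne, \emph{Outers for noncommutative $H^p$ revisited}, Studia Math. \textbf{217} (2013), 265--287. Numbering as in arXiv:1304.0518.

\bibitem{Exel} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J. Math. \textbf{110} (1988), 775--782.

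\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202; II, Acta Math. \textbf{106} (1961), 175--213.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, Amsterdam, 2003, 1459--1517.

\bibitem{Sai} K.-S. Saito, \emph{A note on invariant subspaces for finite maximal subdiagonal algebras}, Proc. Amer. Math. Soc. \textbf{77} (1979), 348--352.

\bibitem{WK} J. H. Wells and C. N. Kellogg, \emph{Invariant subspaces}, Illinois J. Math. \textbf{10} (1966).

\end{thebibliography}

\end{document}
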